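\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=0mm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ceil}[1]{\left\lceil #1\right\rceil}
\tikzset{vx/.style={circle,draw=black,fill=white,inner sep=0.5pt,minimum size=6mm}}

\begin{document}

\title{\bf A short proof for the minimum size of maximal 1-plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it $1$-plane graph} is a simple graph drawn in the plane with at most one crossing on each edge, and it is {\it maximal} if its drawing has no room for a further edge. Let $m(n)$ be the least number of edges in a maximal $1$-plane graph on $n$ vertices. Huang, Ouyang, Zhang and Dong proved that $m(n)=\Ceil{\frac73n}-3$ for all $n\ge5$. In this paper, we give a short and self-contained proof of their theorem. We turn the drawing into a triangulation with parallel edges, and count the pairs of faces that have the same three vertices.
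\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Lower bounds on the size of maximal 1-plane graphs}

Graphs in this paper are finite and simple, while multigraphs may have parallel edges. In a drawing, edges are simple arcs, and two edges meet at most once, either at a common end or at a proper crossing. A {\it $1$-plane graph} is a graph with a drawing in which no edge is crossed more than once. It is {\it maximal} if no two non-adjacent vertices can be joined by a new edge so that the drawing remains $1$-plane.

The study of such drawings goes back to Ringel \cite{GR}. A $1$-plane graph of order $n\ge3$ has at most $4n-8$ edges \cite{PT}, but a maximal one can have far fewer. Let $m(n)$ be the minimum size of a maximal $1$-plane graph of order $n$. Brandenburg et al.\ \cite{Br} constructed examples with $\frac73n+O(1)$ edges and gave the lower bound $2.1n-\frac{10}3$. Bar\'at and T\'oth filled a gap in that argument and raised the bound.

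\begin{theorem}[\cite{BT}]
If $n\ge4$, then $m(n)\ge\frac{20}9n-\frac{10}3$.
\end{theorem}

The exact value was found by Huang, Ouyang, Zhang and Dong.

\begin{theorem}[\cite{HOZD}]\label{main}
If $n\ge5$, then $m(n)=\Ceil{\frac73n}-3$.
\end{theorem}

The proof in \cite{HOZD} refines the method of \cite{Br,BT}. It removes the vertices of degree two, splits the remaining graph at edges lying in no $K_4$, and rebuilds each part by three kinds of $K_4$-extensions. Along the way it keeps track of $2$-cuts and of the regions that can hold a vertex of degree two. A separate analysis then determines the additive constant.

In this paper, we prove Theorem~\ref{main} by a count in one fixed triangulation, whose only tools are Euler's formula and the Jordan curve theorem. Suppose that a maximal $1$-plane graph $G$ has $n$ vertices and $c$ crossings. We associate with $G$ a triangulation with parallel edges, in which $q\le n-2$ pairs of faces have the same three vertices. Splitting along parallel edges gives $|E(G)|\ge\frac12(5n-8-q)+c$, and maximality gives $q\le3c$. These inequalities already yield $|E(G)|\ge\frac73n-\frac{11}3$, and a few more lines give the exact constant.

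Some of the ingredients have appeared before. Triangulating a $1$-plane graph with parallel edges is a standard device; see \cite{CS}, and see \cite{DLMM}, where the result is also split along parallel edges. The closest counting argument is due to Ouyang, Huang, Zhang and Dong \cite{OHZD}. They treat $3$-connected maximal $1$-plane graphs whose planarization is already a simple triangulation. They delete one edge at each crossing, color the faces red and blue, and show that every blue face has a red neighbor. We borrow this coloring, and Lemma~\ref{two} plays the role of their last statement. The new points are the choice of the deleted edges and the count of faces with equal vertex sets, which together handle arbitrary maximal $1$-plane graphs. The extremal graphs in Section~\ref{sec5} are essentially those of \cite{HOZD}, described here without recursion.

\subsection{Terminology and definitions}

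We regard all drawings as lying on the sphere, and write $e(G)=|E(G)|$. An edge of a $1$-plane graph $G$ is {\it clean} if it is not crossed. The {\it planarization} $G^\times$ is the simple plane graph obtained by making each crossing a vertex of degree four. No two crossings are adjacent in $G^\times$.

A {\it triangulation} is a connected loopless plane multigraph in which every face is bounded by a $3$-cycle. By Euler's formula, a triangulation of order $n$ has $3n-6$ edges and $2n-4$ faces. Each edge lies on two distinct faces, and two parallel edges form a {\it $2$-cycle}. A face with vertices $a,b,x$ is called a face $abx$. Two distinct faces with the same vertices are {\it twins}, and they form a {\it twin pair}. For a triangulation $T$, let $q(T)$ be the number of twin pairs, and let $s(T)$ be the number of pairs of adjacent vertices. Thus $s(T)$ is the size of the underlying simple graph of $T$.

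Section~\ref{sec2} contains two lemmas on triangulations. Section~\ref{sec3} constructs the triangulation associated with a maximal $1$-plane graph, and Section~\ref{sec4} bounds its number of twin pairs. Theorem~\ref{main} is proved in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

In this section, $T$ is any triangulation of order $n\ge3$.

\begin{lemma}\label{twin}
\begin{enumerate}
\item[(a)] Each face of $T$ has at most one twin. Hence $q(T)\le n-2$, with equality only if every face has a twin.
\item[(b)] Twins lie on the same side of every $2$-cycle of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If three faces had the same vertices, then joining a point inside each face to these vertices would give a plane drawing of $K_{3,3}$. This proves (a), as $T$ has $2n-4$ faces. For (b), one of the three common vertices of the twins is not on the $2$-cycle, and both faces lie on the side containing that vertex.
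\end{proof}

\begin{lemma}\label{size}
$2s(T)+q(T)\ge5n-8$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $T$ is simple, then $s(T)=3n-6$. This suffices for $n\ge4$, and for $n=3$ we have $s(T)=3$ and $q(T)=1$.

Otherwise, $T$ has a $2$-cycle $C$. Each side of $C$ contains a face, and hence a vertex not on $C$. Cut the sphere along $C$, and in each of the two discs glue the two edges of $C$ together. This gives triangulations $T_1$ and $T_2$ of orders $n_1,n_2<n$, where $n_1+n_2=n+2$. Their only common vertices are the two vertices of $C$, so $s(T)=s(T_1)+s(T_2)-1$. Twins in $T_1$ or $T_2$ are twins in $T$, so $q(T)\ge q(T_1)+q(T_2)$. Therefore
\[
2s(T)+q(T)\ge(5n_1-8)+(5n_2-8)-2=5n-8.\qedhere
\]
\end{proof}

\section{Kites and the associated triangulation}\label{sec3}

In this section and the next, $G$ is a maximal $1$-plane graph with $n\ge5$ vertices and $c$ crossings. As observed in \cite{Br,BT}, two vertices of $G$ on a common face are adjacent, since otherwise they could be joined inside that face.

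\begin{lemma}\label{fill}
The graph $G^\times$ can be extended to a triangulation $T^\times$ by adding edges whose ends are vertices of $G$.
\end{lemma}

\begin{proof}
Every edge of $G^\times$ has an end in $V(G)$. So if $G^\times$ were disconnected, some face would be incident with vertices of $G$ from two different components, and these would be non-adjacent. Thus $G^\times$ is connected. As it is also simple, its faces are discs with boundary walks of length at least $3$.

Suppose that, at some stage, a face has a boundary walk $v_1v_2v_3v_4\cdots$ of length $\ell\ge4$. We claim that the starting point can be chosen so that $v_1$ and $v_3$ are distinct vertices of $G$. If the walk contains a crossing, take it as $v_2$; its four neighbors are distinct vertices of $G$. If not, it is enough to rule out that both $v_1=v_3$ and $v_2=v_4$. In that case, arcs in the face from the first corner to the third and from the second to the fourth would give two closed curves that meet only in a single crossing, which is impossible.

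Now join $v_1$ to $v_3$ inside the face, splitting it into faces of lengths $3$ and $\ell-1$. Repeating this step gives $T^\times$.
\end{proof}

We call the added edges {\it virtual}. Each of them lies in a face of $G$, so it crosses nothing and its ends are adjacent in $G$.

Let two edges $ab$ and $xy$ of $G$ cross. A virtual edge joining $a$ and $b$ would form, with $ab$, a closed curve separating $x$ from $y$, and then no virtual edge could join $x$ and $y$. Hence we may name the two edges so that
\begin{equation}\label{choice}
\text{no virtual edge joins $x$ and $y$.}
\end{equation}
We call $xy$ the {\it brace} and $ab$ the {\it spine} of this crossing.

Delete all braces from $T^\times$, and regard each spine as a single edge again. At each crossing, the four incident faces merge into two faces $abx$ and $aby$ that share the spine (see Figure~\ref{kite}). We color these two faces {\it red} and call the pair a {\it kite}. No face of $T^\times$ is incident with two crossings, so the result is a triangulation $T$ on $V(G)$ with $c$ kites, no two of which share a face. All other faces of $T$ are colored {\it blue}.

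\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\draw[dashed] (0,1.1)--(-1.7,0)--(0,-1.1)--(1.7,0)--cycle;
\draw[thick] (0,1.1)--(0,-1.1) (-1.7,0)--(1.7,0);
\node[vx] at (0,1.1) {$a$}; \node[vx] at (0,-1.1) {$b$};
\node[vx] at (-1.7,0) {$x$}; \node[vx] at (1.7,0) {$y$};
\node at (0,-1.9) {(a) $T^\times$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw[dashed,fill=red!20] (0,1.1)--(-1.7,0)--(0,-1.1)--(1.7,0)--cycle;
\draw[thick] (0,1.1)--(0,-1.1);
\node[vx] at (0,1.1) {$a$}; \node[vx] at (0,-1.1) {$b$};
\node[vx] at (-1.7,0) {$x$}; \node[vx] at (1.7,0) {$y$};
\node at (0,-1.9) {(b) $T$};
\end{scope}
\end{tikzpicture}
\caption{A crossing and its kite, where each dashed edge is clean or virtual}
\label{kite}
\end{figure}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $e(G)=s(T)+c$.
\item[(b)] No two spines are parallel, and an edge of $G$ crosses an edge of $T$ only when they are the brace and the spine of one kite.
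\item[(c)] If blue faces $abx$ and $aby$ share an edge and $x\ne y$, then $xy\in E(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertices adjacent in $T$ are adjacent in $G$, and every edge of $G$ other than a brace is in $T$. By (\ref{choice}) and the simplicity of $G$, the ends of a brace are not adjacent in $T$. This proves (a). Part (b) holds because spines are edges of the simple graph $G$ and virtual edges cross nothing.

In (c), the two faces contain no point of $G$ in their interiors, and their common edge is clean or virtual. So an arc from $x$ to $y$ through these faces crosses at most one edge of $G$, namely a clean edge $ab$. By maximality, $x$ and $y$ are adjacent.
\end{proof}

\section{An inequality involving order, crossings and twin pairs}\label{sec4}

Let $T$ be the triangulation constructed in Section~\ref{sec3}, and put $q=q(T)$. We count separately the twin pairs that contain a blue face and those that do not.

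\subsection{Twin pairs containing a blue face}

An edge of $T$ between a red face and a blue face is called a {\it contact}. If the blue face has a twin, we say that the contact {\it belongs to} that twin pair. A contact belongs to at most one pair. There are $2c$ red faces and no spine is a contact, so $T$ has at most $4c$ contacts.

\begin{lemma}\label{key}
Let $F$ be a blue face with a twin $F'$, and let $f$ be an edge of $F$ that is neither a contact nor an edge of $F'$. Then $F'$ lies in a kite whose spine is parallel to $f$, and both faces of this kite have blue twins.
\end{lemma}

\begin{proof}
Let $a,b,x$ be the vertices of $F$, where $f$ joins $a$ and $b$. The other face $F''$ at $f$ is blue and differs from $F'$. Its third vertex $y$ is different from $x$ by Lemma~\ref{twin}~(a), so $xy\in E(G)$ by Lemma~\ref{basic}~(c).

Let $f'$ be the edge of $F'$ joining $a$ and $b$. The $2$-cycle formed by $f$ and $f'$ separates $F$ from $F''$, and hence $x$ from $y$. So $xy$ crosses $f$ or $f'$. As $F$ is blue, $f$ is not a spine. By Lemma~\ref{basic}~(b), there is a kite with brace $xy$ and spine $f'$. One of its faces is $F'$, and the other is a face $aby$. Their twins are the blue faces $F$ and $F''$.
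\end{proof}

\begin{lemma}\label{two}
At least two contacts belong to each twin pair containing a blue face. Three contacts belong to it if it also contains a red face, and the other face of that kite has a red twin.
\end{lemma}

\begin{proof}
Let the pair be $\{F,F'\}$, where $F$ is blue. Suppose first that $F'$ is blue. The two faces do not share all three edges, because $n>3$. So each has an edge that the other lacks, and both of these edges are contacts by Lemma~\ref{key}.

Suppose now that $F'$ is red. Any edge shared by $F$ and $F'$ is then a contact. By Lemma~\ref{key}, the only edge of $F$ that can fail to be a contact is the one parallel to the spine of $F'$, and it can fail only if both faces of that kite have blue twins.
\end{proof}

\subsection{Twin pairs of red faces}

Let $\Gamma$ be the multigraph whose vertices are the $c$ kites, and in which each twin pair of red faces gives an edge between the two kites containing them. The two faces of a kite are not twins, so $\Gamma$ has no loops.

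\begin{lemma}\label{forest}
$\Gamma$ is a forest.
\end{lemma}

\begin{proof}
Suppose that a kite $K=\{F_1,F_2\}$ with spine $f$ lies on a cycle of $\Gamma$, possibly of length two. Since each face has at most one twin, this cycle gives a sequence of faces from $F_1$ to $F_2$ in which consecutive faces either are twins or form a kite other than $K$.

The twin of $F_1$ is neither $F_1$ nor $F_2$, so $f$ is not one of its edges. Hence it has an edge parallel to $f$, and the two edges form a $2$-cycle $C$ separating $F_1$ from $F_2$. Twins lie on the same side of $C$ by Lemma~\ref{twin}~(b). So do the two faces of any kite other than $K$, as its spine is not on $C$ by Lemma~\ref{basic}~(b). Thus the whole sequence lies on one side of $C$, a contradiction.
\end{proof}

\subsection{The inequality}

\begin{proposition}\label{count}
$(n-2-q)+2(3c-q)\ge3$.
\end{proposition}

\begin{proof}
Let $r$ be the number of edges of $\Gamma$. By Lemma~\ref{two}, at least two of the at most $4c$ contacts belong to each of the other $q-r$ twin pairs. Hence $q-r\le2c$. If $c=0$, then $q=0$, and the inequality says that $n\ge5$.

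Let $c\ge1$. Lemma~\ref{forest} gives $r\le c-1$, and so $q\le3c-1$. Since also $q\le n-2$, the inequality can fail only if
\[
q=n-2=3c-1.
\]
Suppose that this happens. Then every face has a twin, $q-r=2c$ and $r=c-1$. Moreover $c\ge2$, because $n\ge5$. Thus $\Gamma$ is a tree with at least two vertices, and it has a leaf. One face of this kite has a red twin, and the other has a blue twin. By Lemma~\ref{two}, three contacts belong to the latter pair. Hence $T$ has at least $2(q-r)+1=4c+1$ contacts, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec5}

We begin with the graphs that attain the bound.

\subsection{The extremal graphs $H_n$}

Let $n\ge5$ and $c=\Ceil{n/3}\ge2$. Draw a cycle $Z=uw_0w_1\cdots w_{c+1}u$. For $1\le i\le c$, draw an auxiliary arc from $u$ to $w_i$, inside $Z$ if $i$ is even and outside $Z$ if $i$ is odd, without crossings. The resulting plane graph $S$ has $2c+3$ edges. Its faces are the quadrangles $Q_i=uw_{i-1}w_iw_{i+1}$, for $1\le i\le c$, and the two triangles $uw_0w_1$ and $uw_cw_{c+1}$. As $c\ge2$, the triangles share no edge. So exactly $2c-3$ edges of $S$ lie between two quadrangles.

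In each $Q_i$, draw the two crossing diagonals $uw_i$ and $w_{i-1}w_{i+1}$ (see Figure~\ref{Hfig}). Put $h=n-c-3$, so that $0\le h\le2c-3$, and choose $h$ edges of $S$ that lie between two quadrangles. Beside each chosen edge, place a new vertex and join it to both ends of that edge without crossings. Finally, erase the auxiliary arcs. We denote the resulting $1$-plane graph by $H_n$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\draw[thick] (270:1.8)--(210:1.8)--(150:1.8)--(90:1.8)--(30:1.8)--(330:1.8)--cycle;
\draw[dashed] (270:1.8)--(90:1.8);
\draw[thick] (270:1.8)--(150:1.8) (210:1.8)--(90:1.8) (270:1.8)--(30:1.8) (90:1.8)--(330:1.8);
\foreach \ang/\lab in {270/u,210/w_0,150/w_1,90/w_2,30/w_3,330/w_4}
  {\node[vx] at (\ang:1.8) {\small $\lab$};}
\node at (0,-2.6) {(a) inside $Z$};
\end{scope}
\begin{scope}[xshift=6cm]
\fill[gray!20] (270:1.8)--(210:1.8)--(150:1.8)--cycle;
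\fill[gray!20] (270:1.8)--(30:1.8)--(330:1.8)--cycle;
\draw[thick] (270:1.8)--(210:1.8)--(150:1.8)--(90:1.8)--(30:1.8)--(330:1.8)--cycle;
\draw[dashed] (270:1.8)--(150:1.8) (270:1.8)--(30:1.8);
\draw[thick] (270:1.8)--(90:1.8) (150:1.8)--(30:1.8);
\foreach \ang/\lab in {270/u,210/w_0,150/w_1,90/w_2,30/w_3,330/w_4}
  {\node[vx] at (\ang:1.8) {\small $\lab$};}
\node at (0,-2.6) {(b) outside $Z$};
\end{scope}
\end{tikzpicture}
\caption{The two sides of $Z$ for $c=3$, before the $h$ new vertices are added; auxiliary arcs are dashed and the two triangles of $S$ are shaded}
\label{Hfig}
\end{figure}

\begin{proposition}\label{Hn}
For each $n\ge5$, the graph $H_n$ is a maximal $1$-plane graph with $n$ vertices and $\Ceil{\frac73n}-3$ edges.
\end{proposition}

\begin{proof}
The graph $H_n$ is simple, its order is $c+3+h=n$, and its size is
\[
(c+3)+2c+2h=2n+c-3=\Ceil{\tfrac73n}-3.
\]
The diagonals cut each $Q_i$ into four sectors, one along each of its edges. So the $2c$ diagonals alone divide the sphere into regions of two kinds: two sectors meeting along an edge of $S$, or a triangle of $S$ together with its three neighboring sectors. The vertices in the closure of a region of the first kind are the two ends of that edge and at most one new vertex, which is adjacent to both. For the second kind, they are the three vertices of the triangle. The ends of every edge of $S$ are adjacent in $H_n$, so in both cases these vertices form a clique.

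A further edge cannot cross a diagonal, since every diagonal is already crossed. It would therefore lie in one region and join two adjacent vertices. Hence $H_n$ is maximal.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{Hn} gives $m(n)\le\Ceil{\frac73n}-3$. For the lower bound, let $G$ be a maximal $1$-plane graph with $n\ge5$ vertices and $c$ crossings, let $T$ be its associated triangulation, and put $q=q(T)$. By Lemma~\ref{basic}~(a), Lemma~\ref{size} and Proposition~\ref{count},
\begin{align*}
6e(G)=6s(T)+6c&\ge3(5n-8-q)+6c\\
&=14n-22+(n-2-q)+2(3c-q)\\
&\ge14n-19.
\end{align*}
Since $6e(G)$ is even, $6e(G)\ge14n-18$. Thus $e(G)\ge\Ceil{\frac73n}-3$, as required.
\end{proof}

\end{document}
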